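\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Finite-size corrections for directed polymers on a torus in the weak disorder regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the directed polymer in an i.i.d.\ environment on the discrete torus of side $L$ in dimension $d\ge3$, at any temperature for which the polymer on $\Z^d$ is in weak disorder. We show that the annealed and quenched free energies differ by $L^{-d(\min\{p^*,2\}-1)+o(1)}$, where $p^*$ is the tail exponent of the limiting partition function on $\Z^d$. For $p^*>1+2/d$ we determine this difference up to constant factors, and in the $L^2$ regime we find its amplitude. The finite-size scaling law of Krug and Meakin thus holds in the $L^2$ regime and fails for $1+2/d<p^*<2$. For Gaussian or bounded environments with $p^*>1+2/d$, we also find the order of the variance of the log-partition function at all times.
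\end{abstract}

\section{Introduction}

A directed polymer is a random walk whose paths are reweighted by a random potential that is renewed at every time step. The logarithm of its partition function can be read as the height of a growing surface of Kardar--Parisi--Zhang (KPZ) type, and the free energy is then the speed of growth.

The model goes back to Huse and Henley~\cite{HH85}. Imbrie and Spencer~\cite{IS88} and Bolthausen~\cite{Bol89} found that in dimension $d\ge3$ it has a \emph{weak disorder} regime at high temperature, in which the partition function stays comparable to its mean. The book~\cite{Com17} gives a general account.

Simulations of growth take place in finite volume, usually on a torus of side $L$. The free energy is then the top Lyapunov exponent of a product of random transfer matrices, and one wants to know how it depends on $L$. Krug and Meakin~\cite{KM90} predicted that it falls short of its infinite-volume value by an amount of order
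\begin{equation}\label{eq:KM}
L^{-2(1-\chi)},
\end{equation}
where $\chi$ is the roughness exponent. The Edwards--Wilkinson value $\chi=1-d/2$ gives $L^{-d}$ at weak disorder. The value $\chi=0$, expected at the transition to strong disorder~\cite{DK92}, gives $L^{-2}$.

For $d=1$, Brunet and Derrida~\cite{BD00} computed the cumulants of the log-partition function by the replica method, and Dunlap, Gu and Komorowski~\cite{DGK23} proved sharp variance bounds for the KPZ equation on a large circle. On a fixed torus of any dimension, Gu and Komorowski obtained a central limit theorem~\cite{GK24} and a high-temperature expansion of the free energy~\cite{GK22}. For $d\ge3$ and small disorder, Eckmann and Wayne~\cite{EW89} identified the infinite-volume limit of the top exponent for matrices of this kind. Cox, Greven and Shiga~\cite{CGS95} showed that, under a second moment condition, the spatial average of a system of interacting diffusions moves on the time scale $L^d$. To our knowledge, the size of the correction to the free energy has not been determined in any dimension $d\ge3$.

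We determine it here in the whole weak disorder regime. The answer involves the exponent $p^*\ge1+2/d$ that, by work of Junk and Lacoin~\cite{JL25a}, governs the tail of the limiting partition function on $\Z^d$. The correction is
\[
L^{-d(\min\{p^*,2\}-1)+o(1)}.
\]
Its exponent equals $d$ in the $L^2$ regime and $2$ at the critical point, in agreement with~\eqref{eq:KM}. In between it depends on the temperature, and~\eqref{eq:KM} fails even if $\chi$ is replaced by the anomalous fluctuation exponent found by Junk~\cite{Jun25}; see Remark~\ref{rm:KM}.

The proof rests on a factorization formula on the torus. After slightly more than $L^2$ steps, the mass at a site is close to the average mass times an independent local partition function. Local partition functions of size $L^d$ then change the total mass by a factor of order one, and for $p^*<2$ such rare events determine the correction. Sums of independent heavy-tailed variables display the same mechanism; see Schweinsberg~\cite{Sch03}. On $\Z^d$, factorization is due to Sinai~\cite{Sin95}. As in~\cite{Sin95} and in the work of Hurth, Khanin and Navarro Lameda~\cite{HKN26}, we expand in the disorder and replace the transition probability across one gap of the expansion by a constant. Beyond the $L^2$ regime, orthogonality gives way to an $L^q$ renewal estimate of the kind used in Junk's local limit theorem~\cite{Jun23}.

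Section~\ref{sec:setting} defines the model and states the results. Section~\ref{sec:prelim} records two elementary estimates, whose proofs are in the appendix. Section~\ref{sec:overlap} expresses the free energy through the replica overlap. The factorization formula is proved in Section~\ref{sec:fact}, and the results on the free energy in Sections~\ref{sec:sub} and~\ref{sec:crit}. Section~\ref{sec:var} treats the variance.

\medskip
\textbf{Notation:} Constants $c,C>0$ may change from line to line. They may depend on $d$, on the temperature, on the law of the environment and on auxiliary exponents, but never on $L$, on times, on sites or on initial distributions. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. The side $L$ is always assumed large, and $o(1)$ refers to $L\to\infty$. Norms $\|\cdot\|_q$ and the inner product $\langle\cdot,\cdot\rangle$ refer to counting measure.

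\section{Setting and Main Results}\label{sec:setting}

Let $d\ge3$, and let $S$ be the simple symmetric random walk on $\Z^d$, with law $P$ and expectation $E$. The environment is a family $(\omega_{n,x})$ of non-constant i.i.d.\ random variables with law $\PP$ and expectation $\EE$. We assume that $\EE e^{t\omega_{n,x}}<\infty$ for all $t\in\R$. Fix $\beta>0$ and set
\[
\xi_{n,x}=\frac{e^{\beta\omega_{n,x}}}{\EE e^{\beta\omega_{n,x}}},\qquad \eta_{n,x}=\xi_{n,x}-1,\qquad v=\EE\eta_{n,x}^2>0 .
\]
Let $\F_n$ be the $\sigma$-field generated by the environment up to time $n$. The normalized partition functions are
\[
\widehat W_n(x)=E\Big[\prod_{k=1}^n\xi_{k,S_k};\,S_n=x\Big],\qquad W_n=\sum_x\widehat W_n(x).
\]
We define $W_n^L$ in the same way, with the walk and the i.i.d.\ environment living on $(\Z/L\Z)^d$. The quenched free energy minus the annealed one is
\[
f_L=\lim_{n\to\infty}\frac1n\,\EE\log W_n^L\le0 .
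\]
The limit exists by superadditivity; see Section~\ref{sec:overlap}.

\subsection{Weak disorder on $\Z^d$}

The martingale $W_n$ converges almost surely to a limit $W_\infty$. \emph{Throughout the paper we assume weak disorder}, that is, $W_\infty>0$ almost surely. Let
\[
p^*=\sup\{p\ge1:\ \sup\nolimits_n\EE W_n^p<\infty\}.
\]
We use the following result as an input.

\begin{theorem}[Junk and Lacoin~\cite{JL25a}]\label{thm:JL}
In weak disorder, $p^*\ge1+2/d$. If $p^*<\infty$, then as $t\to\infty$,
\[
\PP(W_\infty>t)\asymp\PP\Big(\sup_{n,x}\widehat W_n(x)>t\Big)\asymp t^{-p^*}.
\]
\end{theorem}

Put $\alpha_d=\sum_{n\ge1}\sum_xP(S_n=x)^2$. Expanding in $\eta$ gives $\sup_n\EE W_n^2=\sum_{k\ge0}(v\alpha_d)^k$. By Theorem~\ref{thm:JL}, the condition $p^*>2$ is therefore equivalent to $v\alpha_d<1$. This is the $L^2$ regime $\beta<\beta_2$.

The next facts only serve to interpret our results. Weak disorder holds up to a threshold $\beta_c$. When $\beta_c$ is finite, it exceeds $\beta_2$, weak disorder holds at $\beta_c$, and $p^*=1+2/d$ there~\cite{JL24,JL25b}. For a Gaussian environment, hypercontractivity shows that $\beta^2(p^*-1)$ is non-increasing in $\beta$, and one has $1+2/d<p^*<2$ on the whole interval $(\beta_2,\beta_c)$. Recent estimates near $\beta_c$ on $\Z^d$ can be found in~\cite{NC26}.

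\subsection{The correction to the free energy}

Let $V=L^d$ if $L$ is odd and $V=L^d/2$ if $L$ is even. This is the number of sites that the walk can occupy at a given large time. Define
\[
r_L=\frac1V\,\EE\big[\min\{W_\infty,V\}^2\big].
\]
Theorem~\ref{thm:JL} gives
\begin{equation}\label{eq:r}
r_L\asymp\begin{cases}L^{-d},&p^*>2,\\ L^{-d}\log L,&p^*=2,\\ L^{-d(p^*-1)},&p^*<2.\end{cases}
\end{equation}
Our main result says that this is the order of the correction.

\begin{theorem}\label{thm:order}
Let $p^*>1+2/d$. Then, uniformly in $n\ge1$,
\[
-\EE\log W_n^L\asymp1+n\,r_L .
\]
In particular, $-f_L\asymp r_L$.
\end{theorem}

In the $L^2$ regime the amplitude is explicit.

\begin{theorem}\label{thm:amp}
Let $p^*>2$, and set $\sigma^2=v\,\EE W_\infty^2=v/(1-v\alpha_d)$. Then
\[
\lim_{L\to\infty}Vf_L=-\sigma^2/2 .
\]
\end{theorem}

The remaining case includes the critical point.

\begin{theorem}\label{thm:crit}
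Let $p^*=1+2/d$. Then $L^2f_L\to0$, and $L^{2+\eps}f_L\to-\infty$ for every $\eps>0$.
\end{theorem}

Theorems~\ref{thm:order} and~\ref{thm:amp} are proved in Section~\ref{sec:sub}, and Theorem~\ref{thm:crit} in Section~\ref{sec:crit}. We do not show that $f_L/r_L$ converges when $1+2/d<p^*\le2$, and we do not identify the subpolynomial factor in Theorem~\ref{thm:crit}. Nothing is claimed about strong disorder.

\begin{remark}\label{rm:KM}
Let $1+2/d<p^*<2$. Junk~\cite{Jun25} showed, for bounded environments, that spatial averages of partition functions on scale $L$ fluctuate by $L^{\chi+o(1)}$ with $\chi=(d+2)/p^*-d$. For this value,
\[
2(1-\chi)-d(p^*-1)=\frac{(2-p^*)(dp^*-d-2)}{p^*}>0 .
\]
Also $d>d(p^*-1)$. The true correction therefore exceeds~\eqref{eq:KM} by a power of $L$, whether one uses this $\chi$ or the Edwards--Wilkinson value.
\end{remark}

\subsection{Fluctuations}

For the variance, and only there, we need a concentration hypothesis. Gaussian and bounded environments satisfy it~\cite{Led01}.

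\begin{assumption}\label{as:C}
There are $c,C>0$ with the following property. If $F$ is a convex $1$-Lipschitz function of finitely many of the $\omega_{n,x}$, with median $\mathrm{med}\,F$, then $\PP(|F-\mathrm{med}\,F|\ge t)\le Ce^{-ct^2}$ for all $t>0$.
\end{assumption}

\begin{theorem}\label{thm:var}
Let $p^*>1+2/d$ and let Assumption~\ref{as:C} hold. Then, uniformly in $n\ge1$,
\[
\Var\log W_n^L\asymp1+n\,r_L .
\]
If $p^*>2$, $L\to\infty$ and $n/V\to\infty$, then $\Var\log W_n^L=(1+o(1))\,\sigma^2n/V$.
\end{theorem}

The proof is in Section~\ref{sec:var}.

\subsection{Factorization formula on the torus}

We first remove the parity constraint. The walk $S_n-ne_1$ lives on the group $G_\infty$ of points of $\Z^d$ with even coordinate sum. The image $G$ of $G_\infty$ in the torus has $V$ elements. Shifting the environment in the same way does not change its law, so from now on $S$ denotes the shifted walk.

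For a probability distribution $\mu$ on $G$, let $E_\mu$ refer to the walk with initial law $\mu$. Set $M_0=1$ and, for $n\ge1$,
\[
u_n(x)=E_\mu\Big[\prod_{k=1}^{n-1}\xi_{k,S_k};\,S_n=x\Big],\qquad M_n=\sum_xu_n(x)\,\xi_{n,x}.
\]
Both are linear in $\mu$, and $M_n=W_n^L$ when $\mu=\delta_0$. For $1\le T<n$, let
\[
B_{n,T}(z,x)=E\Big[\prod_{k=n-T}^{n-1}\xi_{k,S_k};\,S_n=x\,\Big|\,S_{n-T}=z\Big],\qquad X_{n,T}(x)=\sum_zB_{n,T}(z,x).
\]
Reversing time and reflecting space leaves the law of the model unchanged. Moreover, fewer than $L/2$ steps from a fixed site do not wrap around the torus. For $T<L/2$, the family $B_{n,T}(\cdot,x)$ is therefore a relabelled copy of $\widehat W_T(\cdot)$, and $X_{n,T}(x)$ has the law of $W_T$. We fix the two time scales
\[
\ell=\lfloor L/3\rfloor,\qquad m=\lceil L^2\log^2L\rceil .
\]

\begin{theorem}\label{thm:fact}
Let $1+2/d<q\le2$ with $q<p^*$, and put $\gamma=d(q-1)/2>1$. For every $\mu$ and every $x\in G$,
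\[
u_m(x)=\frac1V\big(M_{m-\ell-1}\,X_{m,\ell}(x)+R(x)\big),\qquad\text{where}\quad\EE|R(x)|^q\lesssim L^{1-\gamma}.
\]
\end{theorem}

The polynomial decay of the error matters. It compensates for the fact that $q$ is smaller than $p^*$, and so allows bounds without loss in the exponent.

\section{Transition Probabilities and One-Step Estimates}\label{sec:prelim}

Write $p_j(x)=P(S_j=x\mid S_0=0)$ and $\bar p_j=p_j-1/V$. The first lemma includes the case $L=\infty$, with $G=G_\infty$ and $1/V=0$.

\begin{lemma}\label{lm:heat}
Let $q>1$ and $\gamma=d(q-1)/2$. There is $\kappa>0$ such that, for $j\ge1$,
\[
\|\bar p_j\|_\infty\lesssim j^{-d/2}e^{-cj/L^2},\qquad\|\bar p_j\|_q^q\lesssim j^{-\gamma}e^{-\kappa j/L^2}.
\]
\end{lemma}

\begin{lemma}\label{lm:step}
Let $\nu$ be a probability vector on a finite set, and put $I=\|\nu\|_2^2$. Let $D=\sum_x\nu(x)\eta_x$, where the $\eta_x$ are independent copies of $\eta_{1,0}$. Then
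\begin{gather}
-\EE\log(1+D)\asymp I,\qquad\Var\log(1+D)\asymp I,\label{eq:s1}\\
-\EE\log(1+D)=\tfrac v2I+O(I^{3/2}),\qquad\EE(\log(1+D)-D)^2\lesssim I^2,\label{eq:s2}\\
\EE\sqrt{1+D}\le1-cI,\qquad\EE(1+D)^{-1}\le1+CI.\label{eq:s3}
\end{gather}
\end{lemma}

The proofs are in Appendices~\ref{app:heat} and~\ref{app:step}.

\section{Reduction to the Replica Overlap}\label{sec:overlap}

Since $\sum_xu_n(x)=M_{n-1}$, the formula $\nu_n=u_n/M_{n-1}$ defines an $\F_{n-1}$-measurable probability vector. The replica overlap and its partial sums are
\[
I_n=\|\nu_n\|_2^2\le1,\qquad\Ic_n=I_1+\dots+I_n .
\]
We have $M_n/M_{n-1}=1+\sum_x\nu_n(x)\eta_{n,x}$, so Lemma~\ref{lm:step} yields
\begin{equation}\label{eq:logI}
-\EE\log M_n\asymp\EE\Ic_n,\qquad-\EE\log M_n=\frac v2\,\EE\Ic_n+O\Big(\sum_{j\le n}\EE I_j^{3/2}\Big).
\end{equation}

Two facts will be used repeatedly. The first is the \emph{Markov property}. Given $\F_k$, the process $(u_{k+n}/M_k,\,M_{k+n}/M_k)_{n\ge1}$ has the law of $(u_n,M_n)_{n\ge1}$ with initial distribution $u_k\xi_{k,\cdot}/M_k$. The same holds at stopping times.

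The second is \emph{concavity}. For $\phi=\log$ or $\phi=\sqrt{\,\cdot\,}$, the map $\mu\mapsto\EE\phi(M_n)$ is concave and invariant under translations. Every $\mu$ is a mixture of point masses, and the uniform distribution is the average of the translates of $\mu$. Writing $M_n^{\rm flat}$ for $M_n$ with uniform $\mu$, we get
\begin{equation}\label{eq:conc}
\EE\phi(W_n^L)\le\EE\phi(M_n)\le\EE\phi(M_n^{\rm flat}).
\end{equation}
Combined with the Markov property, this shows that $\EE\log W_n^L$ is superadditive, that $\EE\sqrt{W_n^L}$ is supermultiplicative, and that for every $T\ge1$,
\begin{equation}\label{eq:flat}
\EE\log W_n^L\le\lfloor n/T\rfloor\,\EE\log M_T^{\rm flat}.
\end{equation}

The next lemma turns a weak lower bound on the partition function into strong control of the overlap.

\begin{lemma}[Key Lemma]\label{lm:key}
Suppose that $\EE\sqrt{W_N^L}\ge\alpha>0$. There are $c,C>0$, depending on $\alpha$ but not on $N$ or $L$, such that for all $\mu$ and $t>0$,
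\[
\PP(\Ic_N>t)\le Ce^{-ct},\qquad\PP\Big(\min_{j\le N}M_j<t\Big)\le Ct^{c}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:s3}, there are $c_1,C_1>0$ such that $\sqrt{M_j}\,e^{c_1\Ic_j}$ and $M_j^{-1}e^{-C_1\Ic_j}$ are supermartingales. The first of these, together with~\eqref{eq:conc} and the Cauchy--Schwarz inequality, gives
\[
\alpha\le\EE\sqrt{M_N}\le e^{-c_1K}+\PP(\Ic_N\le K)^{1/2}.
\]
For a suitable $K$ we thus have $\PP(\Ic_N>K)\le1-\alpha^2/4$ for every $\mu$. Restart the process each time the overlap accumulated since the last restart exceeds $K$. As $I_j\le1$, the Markov property gives $\PP(\Ic_N>i(K+1))\le(1-\alpha^2/4)^i$. This is the first bound.

The maximal inequality for the second supermartingale gives, for all $s>0$,
\[
\PP\Big(\min_{j\le N}M_j<t\Big)\le te^{C_1s}+\PP(\Ic_N>s).
\]
For $t<1$, take $s=\log(1/t)/(2C_1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:fact}}\label{sec:fact}

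Fix $q$ and $\gamma$ as in the theorem. In this section we also allow $L=\infty$, with $\mu=\delta_0$. Put
\[
a_n=\sum_x\EE\widehat W_n(x)^q,\qquad U_n=\sum_x\EE u_n(x)^q,\qquad U_n^*=\max_x\EE u_n(x)^q,
\]
and $U_0=U_0^*=1$. By convexity, $U_n$ is largest for $\mu=\delta_0$. In that case $U_n=a_n/\EE\xi_{1,0}^q$ for $1\le n<L/2$. Hence, for every $\mu$,
\begin{equation}\label{eq:short}
U_n\le a_n\le\EE W_n^q,\qquad1\le n<L/2 .
\end{equation}
This holds for any exponent $q\ge1$.

We claim that $a_n\to0$. In weak disorder, $\sum_nI_n<\infty$ almost surely on $\Z^d$, by~\cite[Theorem~2.1]{CSY03}. Moreover $\sum_xu_n(x)^q\le W_{n-1}^qI_n^{(q-1)/2}$, and $\sup_nW_n^q$ is integrable by Doob's inequality. The claim follows by dominated convergence.

We will use the inequality of von Bahr and Esseen~\cite{BE65}: martingale differences $D_i$ satisfy $\EE|\sum_iD_i|^q\le2\sum_i\EE|D_i|^q$ for $1\le q\le2$. Applied to $M_n-M_k=\sum_{k<j\le n}\sum_yu_j(y)\eta_{j,y}$, with the terms ordered first by time and then by site, it gives
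\begin{equation}\label{eq:BE}
\EE|M_n-M_k|^q\lesssim\sum_{k<j\le n}U_j .
\end{equation}

\subsection{The last gap}

Define
\[
\Delta_{n,T}(x)=u_n(x)-\frac1VM_{n-T-1}X_{n,T}(x),\qquad b_T(j)=\min\{a_T+T^{-\gamma},\,j^{-\gamma}\}.
\]

\begin{lemma}\label{lm:gap}
Uniformly in $1\le T<\min\{n,L/2\}$,
\[
\sum_x\EE|\Delta_{n,T}(x)|^q\lesssim\sum_{k=0}^{n-T-1}U_k\,b_T(n-T-k)\,e^{-\kappa(n-k)/L^2}.
\]
The same holds with $\max_x$ in place of $\sum_x$ and $U_k^*$ in place of $U_k$.
\end{lemma}

\begin{proof}
Write $B=B_{n,T}$ and $X=X_{n,T}$. Expand the weights before time $n-T$ in $\eta$, and group the terms by their last factor:
\[
\prod_{i=1}^{n-T-1}\xi_{i,S_i}=1+\sum_{k=1}^{n-T-1}\eta_{k,S_k}\prod_{i=1}^{k-1}\xi_{i,S_i}.
\]
In the gap between the times $k$ and $n-T$, the walk moves with the free kernel $p_{n-T-k}$. Replacing this kernel by $1/V$ in every term, including the first one with $k=0$, turns $u_n(x)$ into $V^{-1}M_{n-T-1}X(x)$. With $K_j(y,x)=\sum_z\bar p_j(z-y)B(z,x)$, we therefore have
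\begin{equation}\label{eq:exp}
\Delta_{n,T}(x)=\sum_y\mu(y)K_{n-T}(y,x)+\sum_{k=1}^{n-T-1}\sum_yu_k(y)\,\eta_{k,y}\,K_{n-T-k}(y,x).
\end{equation}
Conditionally on $B$, the double sum is a sum of martingale differences, and the three factors in each term are independent. Using Jensen's inequality for the first sum and the von Bahr--Esseen inequality for the second, we obtain
\begin{equation}\label{eq:exp2}
\EE|\Delta_{n,T}(x)|^q\lesssim\sum_y\mu(y)\,\EE|K_{n-T}(y,x)|^q+\sum_{k,y}\EE u_k(y)^q\;\EE|K_{n-T-k}(y,x)|^q .
\end{equation}

The quantity $\EE|K_j(y,x)|^q$ depends only on $x-y$. Its sum over $x$ thus equals its sum over $y$; call this number $s_j$. We bound it by two applications of Jensen's inequality. With the weights $|\bar p_j|$, whose sum is at most $2$, we get $s_j\le2^qa_T$. With the weights $B(z,x)$, and by translation invariance, we get
\[
s_j\le\sum_z|\bar p_j(z)|^q\sum_x\EE\big[B(z,x)X(x)^{q-1}\big]=\|\bar p_j\|_q^q\,\EE W_T^q\lesssim j^{-\gamma}e^{-\kappa j/L^2}.
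\]
It follows that $s_j\lesssim b_T(j)e^{-\kappa(j+T)/L^2}$. Indeed, the exponential is bounded below if $j\le L^2$, and $b_T(j)=j^{-\gamma}$ if $j>L^2$. Inserting this in~\eqref{eq:exp2} proves both statements.
\end{proof}

\subsection{Moment bounds}

\begin{lemma}\label{lm:mom}
On $\Z^d$,
\begin{equation}\label{eq:m1}
a_n\lesssim n^{-\gamma},\qquad\EE|W_\infty-W_n|^q\lesssim n^{1-\gamma}.
\end{equation}
On the torus, for every $\mu$ and every $n\le m$,
\begin{equation}\label{eq:m2}
\sum_{k=0}^mU_k\lesssim1,\qquad\EE M_n^q\lesssim1,\qquad U_n^*\lesssim e^{-\kappa n/L^2}+V^{-q}.
\end{equation}
In particular, $U_n^*\lesssim V^{-q}$ for $m/2\le n\le m$.
\end{lemma}

\begin{proof}
The variables $M_{n-T-1}$ and $X_{n,T}(x)$ are independent, and $\EE M_j^q\lesssim\sum_{k=0}^jU_k$ by~\eqref{eq:BE}. Lemma~\ref{lm:gap} thus provides $C_0$, independent of $T<L/2$, such that for $n>T$,
\begin{align}
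U_n&\le C_0\sum_{k=0}^{n-T-1}U_k\big(b_T(n-T-k)+V^{1-q}\big),\label{eq:ren}\\
U_n^*&\le C_0\sum_{k=0}^{n-T-1}\big(U_k^*\,b_T(n-T-k)\,e^{-\kappa(n-k)/L^2}+V^{-q}U_k\big).\label{eq:ren*}
\end{align}
Since $a_T\to0$ and $\gamma>1$, we can fix $T$, independently of $L$, so that
\[
C_0\sum_{j\ge1}b_T(j)\le2^{-\gamma-1}<\tfrac14 .
\]
By~\eqref{eq:short}, the numbers $U_0,\dots,U_T$ are bounded. Summing~\eqref{eq:ren} gives
\[
\sum_{n=0}^NU_n\le C+\big(\tfrac14+C_0NV^{1-q}\big)\sum_{n=0}^NU_n .
\]
The sum is therefore bounded as long as $C_0NV^{1-q}\le1/4$. On $\Z^d$ this covers every $N$. On the torus it covers $N=m$, because $V^{q-1}\asymp L^{2\gamma}$. This proves the first two bounds in~\eqref{eq:m2}.

For the third, suppose that $U_k^*\le C'(e^{-\kappa k/L^2}+V^{-q})$ for all $k<n$, where $T<n\le m$. Then~\eqref{eq:ren*} gives
\[
U_n^*\le\tfrac14C'\big(e^{-\kappa n/L^2}+V^{-q}\big)+CV^{-q}.
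\]
If $C'$ is large enough, the induction starts and closes.

Finally, let $L=\infty$ and $n\ge4T$. Splitting~\eqref{eq:ren} at $k=n/2$ gives
\[
n^\gamma U_n\le4^\gamma C_0\sum_{k\ge0}U_k+\tfrac12\max_{k<n}k^\gamma U_k .
\]
Hence $n^\gamma U_n$ is bounded, and so is $n^\gamma a_n$. The second bound in~\eqref{eq:m1} follows from~\eqref{eq:BE}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fact}]
We have $R(x)=V\Delta_{m,\ell}(x)$. By~\eqref{eq:m1}, $\sum_jb_\ell(j)\lesssim L^{1-\gamma}$. The second statement of Lemma~\ref{lm:gap} and~\eqref{eq:m2} now yield
\[
\EE|R(x)|^q\lesssim V^q\big(e^{-\kappa m/L^2}+V^{-q}\big)\sum_jb_\ell(j)\lesssim L^{1-\gamma}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:order} and~\ref{thm:amp}}\label{sec:sub}

\subsection{Preliminaries}

Let $p^*>1+2/d$. If $p^*>2$, take $q=2$. Otherwise take $q\in(1+2/d,p^*)$ so close to $p^*$ that $d(p^*-q)<\gamma-1$. In both cases,~\eqref{eq:r} gives
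\begin{equation}\label{eq:choice}
V^{1-q}L^{1-\gamma}=o(r_L),\qquad m\,r_L=o(1).
\end{equation}
Let $\varphi(t)=\min\{t,1\}^2$ for $t\ge0$. Then $\varphi(t)\le t^q$ and $r_L=V\EE\varphi(W_\infty/V)$. For $n\ge\ell/2$, we have $V\EE\varphi(|W_\infty-W_n|/V)=o(r_L)$ by~\eqref{eq:m1} and~\eqref{eq:choice}. Minkowski's inequality then shows that
\begin{equation}\label{eq:trunc}
V\,\EE\varphi(W_n/V)=(1+o(1))\,r_L\qquad\text{uniformly in }n\ge\ell/2 .
\end{equation}

For $j\ge m$, write $X_j=X_{j,\ell}$. Theorem~\ref{thm:fact} and the Markov property at time $j-m$ give
\begin{equation}\label{eq:shift}
Vu_j(x)=M_{j-\ell-1}X_j(x)+M_{j-m}R_j(x),\qquad\EE|R_j(x)|^q\lesssim L^{1-\gamma}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:order}, Part 1: The upper bound}\label{ssec:upper}

Take $\mu=\delta_0$. For $K>1$, let $\tau$ be the first time $j$ at which $M_j>K$. If $j\ge m$ and $\tau\ge j$, then $u_j(x)\le M_{j-1}\le K$, and~\eqref{eq:shift} gives
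\[
u_j(x)\le K\min\big\{1,\,(X_j(x)+|R_j(x)|)/V\big\}.
\]
By~\eqref{eq:choice} and~\eqref{eq:trunc}, it follows that
\[
\EE\big[\|u_j\|_2^2;\,\tau\ge j\big]\le2K^2\sum_x\big(\EE\varphi(X_j(x)/V)+V^{-q}\EE|R_j(x)|^q\big)\lesssim K^2r_L .
\]
By orthogonality of martingale increments, $\EE(M_{N\wedge\tau}-M_{m\wedge\tau})^2\lesssim K^2Nr_L$ for $N\ge m$.

Since $\EE M_m=1$ and $\EE M_m^q\lesssim1$, the Paley--Zygmund inequality gives $\PP(M_m\ge1/2)\ge c_0$ for some $c_0>0$. Also $\PP(\tau\le N)\le1/K$. Hence
\[
\PP(W_N^L\ge1/4)\ge c_0-1/K-CK^2Nr_L .
\]
Choose $K=4/c_0$, and then $N=\lfloor c_2/r_L\rfloor$ with $c_2>0$ so small that the right side is at least $c_0/2$. By~\eqref{eq:choice}, $N\ge m$. We have shown that
\begin{equation}\label{eq:half}
\EE\sqrt{W_N^L}\ge c_0/4,\qquad N\asymp1/r_L .
\end{equation}
The Key Lemma gives $\EE\Ic_N\lesssim1$ for every $\mu$. By the Markov property,
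\begin{equation}\label{eq:Iup}
\EE\Ic_n\lesssim1+n\,r_L\qquad\text{for all $n$ and $\mu$}.
\end{equation}
Together with~\eqref{eq:logI}, this is the upper bound.

\subsection{Proof of Theorem~\ref{thm:order}, Part 2: The lower bound}

A large value of $u_n(x)$ need not produce a large overlap, because the total mass may be much larger still. The next lemma limits how often this happens. It does not require $p^*>1+2/d$.

\begin{lemma}\label{lm:lower}
Let $q\in(1,2]$ be arbitrary, and define $a_n$ with this exponent. For $1\le T\le\ell$,
\[
\sum_{n=0}^{T-1}V\,\EE\varphi(W_n/V)\lesssim\Big(1+\sum_{n=1}^Ta_n\Big)\big(-\EE\log M_T^{\rm flat}\big).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be uniform. For $n\le T$, the variable $Vu_n(x)$ has the law of $W_{n-1}$, so the left side equals $\sum_{n=1}^T\sum_x\EE\varphi(u_n(x))$. Let $\tau$ be the first time at which $M_n>2$.

For $n\le\tau$ we have $\sum_x\varphi(u_n(x))\le\|u_n\|_2^2\le4I_n$. These times contribute at most $4\EE\Ic_T$. For $n>\tau$ we use $\varphi(t)\le t^q$. By the Markov property at $\tau$ and~\eqref{eq:short}, these times contribute at most $\EE[M_\tau^q;\tau\le T]\sum_{n\le T}a_n$. Since $M_\tau>2$,
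\[
\EE[M_\tau^q;\,\tau\le T]\le4\,\EE(M_{\tau\wedge T}-1)^2=4v\sum_{n=1}^T\EE\big[\|u_n\|_2^2;\,n\le\tau\big]\le16v\,\EE\Ic_T .
\]
We conclude with~\eqref{eq:logI}.
\end{proof}

Apply the lemma with $T=\ell$ and the exponent $q$ fixed above. The sum of the $a_n$ is bounded by~\eqref{eq:m1}, so~\eqref{eq:trunc} gives $-\EE\log M_\ell^{\rm flat}\gtrsim\ell\,r_L$. By~\eqref{eq:flat}, we get $-\EE\log W_n^L\gtrsim n\,r_L$ for $n\ge\ell$. For all $n\ge1$, we also have $-\EE\log W_n^L\gtrsim I_1=1/(2d)$. Since $\ell\,r_L=o(1)$, these two bounds complete the proof of Theorem~\ref{thm:order}.\qed

\subsection{Proof of Theorem~\ref{thm:amp}}

Now $p^*>2$, $q=2$ and $r_L\asymp1/V$.

\begin{lemma}\label{lm:block}
Uniformly in $\mu$, as $L\to\infty$,
\[
\sum_{j=m}^{m+V-1}\EE I_j\to\EE W_\infty^2,\qquad\sum_{j=m}^{m+V-1}\EE I_j^{3/2}\to0 .
\]
\end{lemma}

\begin{proof}
The sequence $\EE\sqrt{W_n^L}$ is non-increasing and supermultiplicative. By~\eqref{eq:half}, the Key Lemma therefore applies with horizon $N'=m+V$. Fix $K>1$, and let $A_j$ be the event that $1/K\le M_i\le K$ for all $i<j$. The Key Lemma, the maximal inequality and the Cauchy--Schwarz inequality give
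\begin{equation}\label{eq:bad}
\PP(A_{N'}^c)\lesssim K^{-c},\qquad\sum_{j\le N'}\EE[I_j;A_j^c]\le\EE[\Ic_{N'};A_{N'}^c]\lesssim K^{-c}.
\end{equation}

For $m\le j<N'$, formula~\eqref{eq:shift} reads
\[
V\nu_j(x)-X_j(x)=\frac{M_{j-\ell-1}-M_{j-1}}{M_{j-1}}\,X_j(x)+\frac{M_{j-m}}{M_{j-1}}\,R_j(x).
\]
On $A_j$, both ratios are at most $K^2$ in absolute value. The first ratio, restricted to $A_j$, tends to zero in probability, because~\eqref{eq:BE} and Lemma~\ref{lm:mom} give
\[
\EE\big[(M_{j-1}-M_{j-\ell-1})^2\,\big|\,\F_{j-m}\big]\lesssim M_{j-m}^2\,\ell/V .
\]
The variables $X_j(x)^2$ are uniformly integrable, and $\EE R_j(x)^2\to0$. Thus $\EE[(V\nu_j(x)-X_j(x))^2;A_j]\to0$, uniformly in $\mu$, $j$ and $x$. Consequently
\[
\EE\big[|VI_j-Y_j|;\,A_j\big]\to0,\qquad\text{where }Y_j=\frac1V\sum_xX_j(x)^2 .
\]

The variables $Y_j$ are uniformly integrable, with means tending to $\EE W_\infty^2$. Hence the variables $VI_j\mathbf 1_{A_j}$ are uniformly integrable too. As $I_j\le1$ and $I_j\mathbf 1_{A_j}\to0$ in probability, we get $V\EE[I_j^{3/2};A_j]\to0$. By the first bound in~\eqref{eq:bad}, we also get
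\[
\big|V\EE[I_j;A_j]-\EE W_\infty^2\big|\le o(1)+\eps(K),
\]
where $\eps(K)\to0$ as $K\to\infty$. Sum over $j$, use the second bound in~\eqref{eq:bad}, and let first $L$ and then $K$ tend to infinity.
\end{proof}

By the Markov property at time $iV$, the lemma applies to every block of times $[m+iV,\,m+(i+1)V)$. The times before $m$ and a final incomplete block contribute $O(1)$, by~\eqref{eq:Iup}. So, uniformly in $n$,
\begin{equation}\label{eq:Isharp}
\EE\Ic_n=\big(\EE W_\infty^2+o(1)\big)\frac nV+O(1),\qquad\sum_{j\le n}\EE I_j^{3/2}=o(1)\,\frac nV+O(1).
\end{equation}
Insert this in~\eqref{eq:logI}, divide by $n$, and let $n\to\infty$. This proves Theorem~\ref{thm:amp}.\qed

\section{Proof of Theorem~\ref{thm:crit}}\label{sec:crit}

When $p^*=1+2/d$, no exponent $q$ meets the hypotheses of Theorem~\ref{thm:fact}. We argue without it.

\subsection{The lower bound}

Fix $\eps>0$. By Theorem~\ref{thm:JL}, there are $A>1$ and $n_0$ such that
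\[
\PP\Big(\max_{n\le n_0}\max_x\widehat W_n(x)>A\Big)\ge A^{-p^*-\eps}.
\]
At the first time at which this level is exceeded, restart the polymer from a site where it is exceeded. The future environment is independent of the past, and point-to-point partition functions are supermultiplicative. After $i=\lceil\log_AV\rceil$ successful rounds, the partition function is at least $V$. With $T=in_0+1=O(\log L)$, we obtain
\[
\sum_{n=0}^{T-1}\EE\varphi(W_n/V)\ge\PP\Big(\max_{n<T}W_n\ge V\Big)\ge(AV)^{-p^*-\eps}.
\]
Apply Lemma~\ref{lm:lower} with any $q\in(1,p^*)$, for which $a_n\le\EE W_n^q\lesssim1$. Together with~\eqref{eq:flat}, this gives
\[
-f_L\gtrsim T^{-2}\,V(AV)^{-p^*-\eps}=L^{-2-d\eps+o(1)}.
\]
As $\eps$ is arbitrary, the second assertion of the theorem follows.

\subsection{The upper bound}

Fix a small $\eps>0$ and let $k=\lfloor\eps L^2\rfloor$. In the original, unshifted coordinates, couple the environments on the torus and on $\Z^d$ so that they agree on $\{\|x\|_\infty<L/2\}$. The walk leaves this box by time $2k$ with probability at most $Ce^{-c/\eps}$. Hence $\EE|W_j^L-W_j|\le Ce^{-c/\eps}$ for $j\le2k$. Since $p^*>1$, we also have $W_j\to W_\infty$ in $L^1$. For small $\eps$ and large $L$, therefore,
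\[
\EE\sqrt{W_{2k}^L}\ge\tfrac12\EE\sqrt{W_\infty},\qquad\zeta:=\EE|W_{2k}^L-W_k^L|\le Ce^{-c/\eps}+o(1).
\]
The Key Lemma thus applies with $N=2k$, with constants independent of $\eps$.

By convexity, $\EE|M_{2k}-M_k|\le\zeta$ for every $\mu$. From~\eqref{eq:s3} we get
\[
\sum_{k<j\le2k}\EE\big[\sqrt{M_{j-1}}\,I_j\big]\lesssim\EE\sqrt{M_k}-\EE\sqrt{M_{2k}}\le\sqrt\zeta .
\]
We now distinguish whether or not $\min_{j\le2k}M_j\ge\sqrt\zeta$. The Key Lemma gives
\[
\sum_{k<j\le2k}\EE I_j\lesssim\zeta^{1/4}+\big(\EE\Ic_{2k}^2\big)^{1/2}\,\PP\Big(\min_{j\le2k}M_j<\sqrt\zeta\Big)^{1/2}\lesssim\zeta^{c}.
\]
This holds for all $\mu$, so by the Markov property it holds for each block $(ik,(i+1)k]$ with $i\ge1$. By~\eqref{eq:logI}, $-f_L\lesssim\zeta^c/k$. Thus
\[
\limsup_{L\to\infty}L^2|f_L|\lesssim\eps^{-1}e^{-c/\eps},
\]
and we let $\eps\to0$.\qed

\section{Lower Tails and the Proof of Theorem~\ref{thm:var}}\label{sec:var}

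In this section Assumption~\ref{as:C} is in force, and $q$ is as in Section~\ref{sec:sub}.

\subsection{Negative moments}

We use Talagrand's method, which Carmona and Hu~\cite{CH02} introduced for polymers. See~\cite{CTT17} for its form under convex concentration, and~\cite{HKN26} for a version in continuous time.

\begin{lemma}\label{lm:neg}
For each $s>0$, uniformly in $\mu$, $n\le m$ and $y\in G$,
\[
\EE M_n^{-s}\lesssim1,\qquad\EE(Vu_m(y))^{-s}\lesssim1 .
\]
\end{lemma}

\begin{proof}
By Jensen's inequality and translation invariance, we may take $\mu=\delta_0$. Let $Y$ be $M_n$ or $Vu_m(y)$. By Lemmas~\ref{lm:heat} and~\ref{lm:mom}, $\EE Y\ge1/2$ and $\EE Y^q\lesssim1$. Hence $\PP(Y\ge1/4)\ge c$.

Let $Y_{k,z}$ be the contribution to $Y$ of the paths with $S_k=z$, where $k$ ranges over the times whose weights occur in $Y$. We claim that
\begin{equation}\label{eq:grad}
\sum_{k,z}\EE Y_{k,z}^q\lesssim1 .
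\end{equation}
Indeed, $Y_{k,z}$ is a product of three independent factors: $u_k(z)$, the weight $\xi_{k,z}$, and the contribution of the rest of the path. For $Y=M_n$, the sum is thus at most $C\sum_kU_k\,\EE M_{n-k}^q$. For $Y=Vu_m(y)$, it is at most
\[
CV^q\Big(\sum_{k\le m/2}U_kU_{m-k}^*+\sum_{m/2<k<m}U_k^*U_{m-k}\Big).
\]
Both expressions are bounded by Lemma~\ref{lm:mom}.

The function $F=\log Y$ is convex in $\omega$. Since $Y_{k,z}\le Y$,
\[
\|\nabla F\|_2^2=\beta^2\sum_{k,z}(Y_{k,z}/Y)^2\le\beta^2Y^{-q}\sum_{k,z}Y_{k,z}^q .
\]
By~\eqref{eq:grad}, there is a constant $K$ such that $A=\{F\ge-\log4,\ \|\nabla F\|_2\le K\}$ has probability bounded below. Let $A_t'=\{F\le-\log4-t\}$. This set is convex, so the distance to it is a convex $1$-Lipschitz function. The distance vanishes on $A_t'$, and it is at least $t/K$ on $A$ by convexity of $F$. On one of these two sets it differs from its median by at least $t/(2K)$. Assumption~\ref{as:C} gives
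\[
\min\{\PP(A),\PP(A_t')\}\le Ce^{-ct^2}.
\]
For large $t$ the minimum must be $\PP(A_t')$, and the lemma follows.
\end{proof}

\subsection{The order of the variance}

Take $\mu=\delta_0$ and fix $1\le k\le n$. Put $h(x)=E[\prod_{i=k+1}^n\xi_{i,S_i}\mid S_k=x]$. We first write $h=\Lambda H$, with a positive scalar $\Lambda$, in such a way that $\Lambda$ and $H$ are independent of $\F_k$ and
\begin{equation}\label{eq:H}
\EE H(x)^q\lesssim1,\qquad\EE H(x)^{-s}\lesssim1\quad\text{for each }s>0 .
\end{equation}
If $n-k<m$, take $H=h$ and use Lemmas~\ref{lm:mom} and~\ref{lm:neg}. If $n-k\ge m$, let $h'(y)=E[\prod_{i=k+m}^n\xi_{i,S_i}\mid S_{k+m}=y]$, and take $\Lambda=V^{-1}\sum_yh'(y)$. Given $h'$, the field $H$ is a time-reversed copy of $Vu_m$, with initial distribution proportional to $h'$. The same lemmas then give~\eqref{eq:H}.

We have $W_n^L=M_{k-1}\Lambda\sum_x\nu_k(x)\xi_{k,x}H(x)$. Condition on $\F_{k-1}$, abbreviate $\nu=\nu_k$ and $I=I_k$, and define for $\xi\in(0,\infty)^G$
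\[
\Phi_k(\xi)=\EE_H\log\langle\nu\xi,H\rangle,\qquad\Psi(\xi)=\log\langle\nu,\xi\rangle .
\]
Here $\nu\xi$ is the pointwise product and $\EE_H$ averages over $H$. Write $\Var_\xi$ for the variance with respect to the weights at time $k$. The martingale decomposition of $\log W_n^L$ gives
\begin{equation}\label{eq:doob}
\Var\log W_n^L=\sum_{k=1}^n\EE\Var_\xi\Phi_k .
\end{equation}
With $w=\nu\xi/\langle\nu,\xi\rangle$, the partial derivatives satisfy
\begin{equation}\label{eq:theta}
\partial_x\Phi_k=\theta_x(w)\,\partial_x\Psi,\qquad\theta_x(w)=\EE_H\frac{H(x)}{\langle w,H\rangle}.
\end{equation}

By~\eqref{eq:H} and Jensen's inequality, $\langle w,H\rangle$ has bounded mean and bounded negative moments for every probability vector $w$. H\"older's inequality then shows that $H(x)/\langle w,H\rangle$ is bounded in $L^{q'}$ for each $q'<q$. In particular $\theta_x(w)\le C$. In the other direction,
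\[
\theta_x(w)\ge\exp\big(\EE\log H(x)-\log\EE\langle w,H\rangle\big)\ge c .
\]
Thus $\Psi$, $\Phi_k$, $\Phi_k-c\Psi$ and $C\Psi-\Phi_k$ are all non-decreasing in each coordinate. By the Harris inequality, their covariances are nonnegative. Hence
\[
c^2\Var_\xi\Psi\le\Var_\xi\Phi_k\le C^2\Var_\xi\Psi .
\]
By~\eqref{eq:s1}, $\Var_\xi\Phi_k\asymp I_k$. The first assertion of Theorem~\ref{thm:var} now follows from~\eqref{eq:doob},~\eqref{eq:logI} and Theorem~\ref{thm:order}.

\subsection{The amplitude of the variance}

Let $p^*>2$. The terms of~\eqref{eq:doob} with $n-k<m$ contribute $O(1)$, by~\eqref{eq:Iup}. So let $n-k\ge m$. The time-reversed form of Theorem~\ref{thm:fact} gives
\[
H(x)=M'X'(x)+R'(x).
\]
Here $X'(x)$ is the partition function of length $\ell$ started from $(k,x)$, the scalar $M'$ has bounded negative moments by Lemma~\ref{lm:neg}, and $\max_x\EE R'(x)^2\to0$.

Partition functions of a fixed length $i$ have mean one and finite range of dependence. Approximating $X'$ by them, we find
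\[
\EE|\langle w,X'\rangle-1|\le\EE|W_\infty-W_i|+C_i\|w\|_2 .
\]
If $L\to\infty$ and $\|w\|_2\to0$, it follows that $H(x)/\langle w,H\rangle-X'(x)\to0$ in probability. Both terms are uniformly integrable, so $\theta_x(w)\to\EE X'(x)=1$. Since $\theta_x$ is bounded, for each $\eps>0$ there is $C_\eps\ge1$ such that, for all large $L$ and all $x$ and $w$,
\[
|\theta_x(w)-1|\le\eps+C_\eps\|w\|_2 .
\]

Resample the weight at $x$, and let $\underline\xi$ and $\overline\xi$ be the coordinatewise minimum and maximum of the old and new configurations. Integrating~\eqref{eq:theta} between them shows that $\Phi_k-\Psi$ changes by at most
\[
\frac{\nu(x)\,\overline\xi_x}{\langle\nu,\underline\xi\rangle}\Big(\eps+C_\eps\frac{\|\nu\overline\xi\|_2}{\langle\nu,\underline\xi\rangle}\Big).
\]
By Jensen's inequality, $\langle\nu,\underline\xi\rangle^{-1}$ and $\|\nu\overline\xi\|_2/\sqrt I$ have bounded moments of every order. The Efron--Stein inequality therefore gives $\Var_\xi(\Phi_k-\Psi)\lesssim\eps^2I+C_\eps^2I^2$. Combining this with the second bound in~\eqref{eq:s2} and with $\Var_\xi\Phi_k\lesssim I$, we get
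\[
|\Var_\xi\Phi_k-vI_k|\lesssim\eps I_k+C_\eps I_k^{3/2}.
\]
Sum over $k$ and apply~\eqref{eq:Isharp}. If $L\to\infty$ and $n/V\to\infty$, then
\[
\limsup\Big|\frac Vn\Var\log W_n^L-v\,\EE W_\infty^2\Big|\lesssim\eps .
\]
As $\eps$ is arbitrary, Theorem~\ref{thm:var} is proved.\qed

\appendix

\section{Proof of the Estimate for Transition Probabilities}\label{app:heat}

Up to a phase, the characteristic function of one step is $d^{-1}\sum_i\cos\vartheta_i$. Its modulus is at most $e^{-c\varrho^2}$, where $\varrho$ is the distance modulo $2\pi$ from $\vartheta$ to the set $\{0,(\pi,\dots,\pi)\}$. On the torus, $\vartheta$ ranges over $(2\pi/L)\Z^d$ modulo $2\pi$. The points with $\varrho=0$ give the trivial character of $G$. For the others, $\varrho=\pi\|k\|_2/L$ with $k\in\Z^d\setminus\{0\}$, and each $k$ occurs at most twice. Fourier inversion yields
\[
\|\bar p_j\|_\infty\lesssim L^{-d}\sum_{k\in\Z^d\setminus\{0\}}e^{-cj\|k\|_2^2/L^2}\lesssim j^{-d/2}e^{-cj/(2L^2)}.
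\]
For $L=\infty$, the corresponding integral gives $\|p_j\|_\infty\lesssim j^{-d/2}$. Finally, $\|\bar p_j\|_q^q\le2\|\bar p_j\|_\infty^{q-1}$. This proves Lemma~\ref{lm:heat}.\qed

\section{Proof of the One-Step Estimates}\label{app:step}

We have $\EE D=0$ and $\EE D^2=vI$. The Marcinkiewicz--Zygmund inequality gives $\EE|D|^s\lesssim I^{s/2}$ for each $s\ge2$. By Jensen's inequality, $Y=\max\{1,(1+D)^{-1}\}$ has bounded moments of every order. Now use the pointwise bounds
\[
|\log(1+D)-D|\le D^2Y,\qquad|\log(1+D)-D+\tfrac12D^2|\le|D|^3Y,
\]
\[
|(1+D)^{-1}-1+D|\le D^2Y .
\]
With the Cauchy--Schwarz inequality, they give~\eqref{eq:s2}, the upper bounds in~\eqref{eq:s1} and the second bound in~\eqref{eq:s3}.

For the remaining bounds, let $Q=D^2/(1+|D|)$. From $(\EE D^2)^2\le\EE Q\;\EE[D^2(1+|D|)]$ we get $\EE Q\gtrsim I$. Pointwise,
\[
D-\log(1+D)\ge\tfrac12Q,\qquad1+\tfrac12D-\sqrt{1+D}\ge\tfrac18Q,\qquad D\log(1+D)\ge Q .
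\]
The first two inequalities give $-\EE\log(1+D)\gtrsim I$ and the first bound in~\eqref{eq:s3}. The third shows that the covariance of $D$ and $\log(1+D)$ is at least $cI$. Since $\Var D=vI$, it follows that $\Var\log(1+D)\gtrsim I$. This proves Lemma~\ref{lm:step}.\qed

\end{document}
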